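# Non-critical WAdS$_3$ vacua of Lovelock gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Warped AdS$_3$ (WAdS$_3$) black holes are known to solve Einstein-Gauss-Bonnet gravity when multiplied by suitable internal spaces $\Sigma$. They do so only at critical couplings, and their entropy and charges vanish. We remove both limitations by twisting the WAdS$_3$ fiber over $\Sigma$. In every dimension $D\geq 8$ we obtain exact vacuum solutions on an open half-line of couplings. Their black holes carry mass, angular momentum and positive entropy, the Virasoro central charge and the Kac-Moody level are non-zero, and the warped Cardy formula reproduces the entropy. The half-line ends at a known critical point. We also show that products cannot achieve this. In any Lovelock theory, for any compact $\Sigma$ and any overall warp factor, a WAdS$_3$ product solution is degenerate, and all its three-dimensional surface charges vanish on every linearized solution, whatever the boundary conditions.

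## 1 Introduction

Few versions of holography beyond AdS come with symmetries strong enough to count black hole states. One of them is the WAdS/WCFT correspondence [1–4]. The bulk is a stretched AdS$_3$ with isometry group $SL(2,\mathbb R)\times U(1)$, and the boundary theory has a Virasoro algebra together with a $\hat u(1)$ current algebra. A Cardy-type formula [4] then accounts for the entropy of warped black holes, as has been shown for general higher-derivative theories in three dimensions [5].

WAdS$_3$ is not an Einstein space. It is usually supported by matter, such as the fluxes of string backgrounds [6, 7], or by field equations of order higher than two. One may ask whether the metric alone can support it through second-order equations, that is, in Lovelock gravity.

Caselli, Giribet and Goya [8] found solutions WAdS$_3\times\Sigma$ of Einstein-Gauss-Bonnet (EGB) gravity for several internal spaces. For $\Sigma=\mathbb H_m/\Gamma$ they exist when the Gauss-Bonnet coupling $\alpha$ and the cosmological constant $\Lambda$ satisfy

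$$
\alpha\Lambda=(\alpha\Lambda)_m\equiv-\frac14+\frac{(m-2)(m-3)}{8m(m-1)} . \tag{1.1}
$$

The stretching parameter $\nu$ is then arbitrary. The black holes have zero mass, angular momentum and entropy, which was taken in [8] as evidence that the dual theory is trivial. The degeneracy behind these solutions goes back to Maeda and Dadhich [9]. Cai, Cao and Ohta [10] extended it to Lovelock theories with constant-curvature $\Sigma$, and found static black holes without mass or entropy.

Here we obtain three results.

1. **Non-critical vacua.** For every $D=m+6\geq8$, every $\alpha>0$ and every $\alpha\Lambda<(\alpha\Lambda)_m$, EGB gravity has a closed-form WAdS$_3$ vacuum twisted over $S^3\times\mathbb H_m/\Gamma$, with black holes of positive entropy. In $D=10$ there is a further solution whose twist is not along an isometry.
2. **Central extensions.** For any twisted vacuum of any Lovelock theory, the central charge $c$ is a fixed multiple of the on-shell Lagrangian, the level is $k=-c/6$, and the warped Cardy formula gives the Wald entropy. Our vacua have $c>0$.
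3. **Products are always trivial.** In any Lovelock theory, a direct or warped product of WAdS$_3$ with a compact space has vanishing charges. This holds for all diffeomorphisms of WAdS$_3$ and all linearized solutions, including Kaluza-Klein modes.

To our knowledge, the first result gives the first WAdS$_3$ black holes with non-zero entropy in vacuum Lovelock gravity. Near-horizon geometries of rotating black holes also have warped sections (see [11] for EGB), but their fiber is a closed rotation orbit, whereas warped black holes need a non-compact one. The third result turns the evidence of [8] into a proof at the level of classical charges, for a much larger class of backgrounds.

Several ideas are borrowed. Metrics mixing the WAdS$_3$ fiber with a Hopf fiber occur, with fluxes, in string theory [6, 7]. We solve the field equations by extremizing a reduced Lagrangian, as in [12, 13], and the relation between $c$ and the on-shell action is known for AdS$_3$ [13]. Warped and unwarped symplectic structures were shown to agree in supergravity truncations in [14].

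Section 2 sets up the geometry. Section 3 constructs the vacua and computes their charges. Section 4 treats the ten-dimensional solution and the untwisted products.

## 2 Warped AdS spaces and twisted products

### 2.1 Spacelike WAdS$_3$

Consider one-forms on a three-manifold that obey

$$
dv^0=-\varpi\wedge v^1,\qquad dv^1=-\varpi\wedge v^0,\qquad d\varpi=d\theta=-v^0\wedge v^1 . \tag{2.1}
$$

Thus $v^0,v^1$ are a frame of unit AdS$_2$ and $\varpi$ is its spin connection. Spacelike WAdS$_3$ is locally

$$
d\bar s^2=a^2\big[-(v^0)^2+(v^1)^2\big]+b^2\theta^2,\qquad a^2=\frac{\ell^2}{\nu^2+3},\qquad \frac{b^2}{a^2}=\frac{4\nu^2}{\nu^2+3}, \tag{2.2}
$$

with $\nu>0$. It is AdS$_3$ for $\nu=1$ and is stretched for $\nu>1$. The unit one-form $u=b\theta$ is Killing, and [5]

$$
\bar R=-\frac6{\ell^2},\qquad \bar G_{ab}=\frac{\nu^2}{\ell^2}\bar g_{ab}+\frac{3(1-\nu^2)}{\ell^2}u_au_b,\qquad \bar\nabla_au_b=\pm\frac\nu\ell\,\epsilon_{abc}u^c . \tag{2.3}
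$$

### 2.2 Black holes and boundary excitations

Let $\varphi\sim\varphi+2\pi$ and $t\in\mathbb R$. For any periodic functions $\mathcal L(\varphi)$ and $\mathcal P(\varphi)$, equations (2.1) are solved by

$$
v^0=\Big(\rho-\frac{\mathcal L}\rho\Big)d\varphi,\qquad v^1=\frac{d\rho}\rho,\qquad \varpi=\Big(\rho+\frac{\mathcal L}\rho\Big)d\varphi,\qquad \theta=\varpi+\mathcal P\,d\varphi-dt . \tag{2.4}
$$

This family will be our phase space. When both functions are constant, set $r=\rho+\mathcal L/\rho+\mathcal P$ and $r_\pm=\mathcal P\pm2\sqrt{\mathcal L}$. Then

$$
d\bar s^2=a^2\Big[-(r-r_+)(r-r_-)d\varphi^2+\frac{dr^2}{(r-r_+)(r-r_-)}\Big]+b^2(r\,d\varphi-dt)^2 . \tag{2.5}
$$

This is the warped black hole of [1], up to constant rescalings of $t,r$ and a shift of $r$. We take $r_+>r_-\geq0$. The horizon is generated by $\partial_t+\Omega_H\partial_\varphi$, with

$$
\Omega_H=\frac1{r_+},\qquad T_H=\frac{r_+-r_-}{4\pi r_+}. \tag{2.6}
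$$

The family (2.4) is preserved by the following vectors, which realize the asymptotic symmetries of [2]:

$$
\xi=\epsilon\,\partial_\varphi-\rho\,\epsilon'\partial_\rho+\sigma\,\partial_t+\frac{\epsilon''}{2(\rho^2-\mathcal L)}\big[\partial_\varphi+(2\rho+\mathcal P)\partial_t\big]. \tag{2.7}
$$

Here $\epsilon$ and $\sigma$ are periodic functions of $\varphi$, and the Lie derivative is accompanied by a boost of $(v^0,v^1)$ with parameter $\rho\epsilon''/(\rho^2-\mathcal L)$. Substitution gives

$$
\delta\mathcal L=\epsilon\mathcal L'+2\epsilon'\mathcal L-\tfrac12\epsilon''',\qquad \delta\mathcal P=(\epsilon\mathcal P)'-\sigma' . \tag{2.8}
$$

### 2.3 Twisted products

Let $\Sigma$ be a compact Riemannian manifold without boundary. Let $a,b$ be positive functions and $\mathsf w$ a one-form on $\Sigma$. By a *twisted product* we mean

$$
ds^2=a^2\big[-(v^0)^2+(v^1)^2\big]+b^2(\theta+\mathsf w)^2+ds^2_\Sigma . \tag{2.9}
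$$

All choices of forms obeying (2.1) give locally isometric metrics. One solution of the field equations therefore provides the whole family (2.4), including the black holes. Since $\mathsf w$ is globally defined, $t$ remains non-compact.

Define $b_\perp^{-2}=b^{-2}+|\mathsf w|^2$. On the black hole background,

$$
|dt|^2=\frac1{b_\perp^2}-\frac{r^2}{a^2(r-r_+)(r-r_-)} . \tag{2.10}
$$

If $b_\perp\geq a$, then $t$ is a time function for $r>r_+$ and the exterior has no closed causal curves. All the vacua constructed below satisfy this condition.

## 3 Twisted WAdS vacua in higher-curvature gravity

### 3.1 Gravity action

The Lovelock action is

$$
\mathcal I=\frac1{16\pi G}\int d^Dx\sqrt{-g}\,\sum_k\frac{\alpha_k}{2^k}\,\delta^{M_1\dots M_{2k}}_{N_1\dots N_{2k}}\,R^{N_1N_2}{}_{M_1M_2}\cdots R^{N_{2k-1}N_{2k}}{}_{M_{2k-1}M_{2k}} . \tag{3.1}
$$

Our explicit solutions belong to the EGB case, whose Lagrangian is $R-2\Lambda+\alpha\mathcal G$ with $\mathcal G=R^2-4R_{MN}R^{MN}+R_{MNPQ}R^{MNPQ}$. We take $\alpha>0$ and use units $4\alpha=1$ in intermediate steps.

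### 3.2 Curvature and reduced Lagrangian

We choose $\Sigma=V_n\times\mathbb H_m/\Gamma$ with $m\geq2$, so that $D=2n+m+4$. Here $V_n=SO(n+2)/SO(n)$ is the unit tangent bundle of $S^{n+1}$. We will need $V_1$, which we replace by its double cover $S^3$, and $V_2\simeq S^2\times S^3$.

The space $V_n$ has a coframe $e^i,\tilde e^i,\eta$, with $i=1,\dots,n$, and an $SO(n)$ connection $\mathcal A^{ij}$ with covariant derivative $\mathcal D$. They satisfy

$$
\mathcal De^i=\eta\wedge\tilde e^i,\qquad \mathcal D\tilde e^i=-\eta\wedge e^i,\qquad d\eta=-e^i\wedge\tilde e^i,\qquad (d\mathcal A+\mathcal A\wedge\mathcal A)^{ij}=e^i\wedge e^j+\tilde e^i\wedge\tilde e^j . \tag{3.2}
$$

The ansatz has seven constants:

$$
ds^2=a^2\big[-(v^0)^2+(v^1)^2\big]+b^2(\theta+w\eta)^2+C^2\eta^2+A^2e^ie^i+B^2\tilde e^i\tilde e^i+L^2ds^2(\mathbb H_m). \tag{3.3}
$$

This metric is locally homogeneous. Its symmetries include the AdS$_2$ boost, the isotropy groups $O(n)$ and $SO(m)$, and the reflection that reverses $v^0,\varpi,\theta,\eta,\tilde e^i$. Every symmetric tensor invariant under them is a variation of (3.3). There is no invariant vector, so these variations produce no total derivative. The full field equations are therefore equivalent to stationarity of the Lagrangian density with respect to the seven constants.

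We first compute the curvature without the factor $\mathbb H_m$. Take the orthonormal frame $E^\mu=av^\mu$ ($\mu=0,1$), $E^i=Ae^i$, $E^{\bar\imath}=B\tilde e^i$, together with the two fiber directions $E^I=\big(b(\theta+w\eta),\,C\eta\big)$. In the fiber plane define

$$
p=\Big(\frac b{2a^2},0\Big),\qquad q=\frac{(bw,\,C)}{2AB},\qquad s=\Big(0,\frac{A^2-B^2}{2ABC}\Big),\qquad s_+=\Big(0,\frac{A^2+B^2}{2ABC}\Big).
$$

From (2.1) and (3.2), the torsion-free connection is

$$
\begin{aligned}
&\omega^0{}_1=\varpi-p_IE^I,\qquad \omega^I{}_0=-p^IE^1,\qquad \omega^I{}_1=p^IE^0,\qquad \omega^{ij}=\omega^{\bar\imath\bar\jmath}=\mathcal A^{ij},\\
&\omega^{Ii}=-(q+s)^IE^{\bar\imath},\qquad \omega^{I\bar\imath}=(q-s)^IE^i,\qquad \omega^{i\bar\jmath}=\delta^{ij}(q-s_+)_IE^I .
\end{aligned} \tag{3.4}
$$

It is convenient to use the variables

$$
K=\frac1{a^2},\quad X=p^2,\quad Y=\frac{b^2w^2}{4A^2B^2},\quad Q=\frac{C^2}{4A^2B^2},\quad \kappa=\frac{A^{-2}+B^{-2}}2,\quad d=\frac{B^{-2}-A^{-2}}4 .
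$$

We also write $y=q^2=Q+Y$, $S=s^2=d^2/Q$ and $z=p\cdot q$. Then $z^2=XY$, $q\cdot s=d$, $q\cdot s_+=\kappa/2$ and $p\cdot s=0$.

Let $E^{MN}=E^M\wedge E^N$ and $\Omega=\sum_iE^{i\bar\imath}$. The non-zero curvature forms are

$$
\begin{aligned}
&R^{01}=(3X-K)E^{01}+2z\,\Omega,\qquad R^{I\mu}=-p^Ip_JE^{J\mu},\\
&R^{0i}=zE^{1\bar\imath},\qquad R^{1i}=zE^{0\bar\imath},\qquad R^{0\bar\imath}=-zE^{1i},\qquad R^{1\bar\imath}=-zE^{0i},\\
&R^{ij}=(\kappa-2d)E^{ij}+\kappa_1E^{\bar\imath\bar\jmath},\qquad R^{\bar\imath\bar\jmath}=(\kappa+2d)E^{\bar\imath\bar\jmath}+\kappa_1E^{ij},\\
&R^{i\bar\jmath}=\delta^{ij}(\kappa_2\Omega-2zE^{01})+\kappa_3E^{j\bar\imath},\\
&R^{Ii}=(\Upsilon-\tau)^I{}_JE^{Ji},\qquad R^{I\bar\imath}=(\Upsilon+\tau)^I{}_JE^{J\bar\imath}.
\end{aligned} \tag{3.5}
$$

Here $\kappa_1=\kappa-y-S$, $\kappa_2=\kappa-2y$ and $\kappa_3=S-y$. The matrices are $\Upsilon=qq^T-ss^T$ and $\tau=qs^T+sq^T-2ss_+^T$, with

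$$
\operatorname{tr}\Upsilon^2=y^2+S^2-2d^2,\qquad \operatorname{tr}\tau=2d-\frac{\kappa d}Q,\qquad \operatorname{tr}\tau^2=2d^2+2yS-4\kappa S+\frac{\kappa^2S}Q .
$$

The Ricci tensor is block diagonal. It equals $2X-K$ on the directions $\mu$, $2n\Upsilon-2pp^T$ on the fiber plane, and $n\kappa-2y\mp(2nd-\kappa d/Q)$ on the directions $i$ and $\bar\imath$ respectively. In addition,

$$
\begin{aligned}
\tfrac14R_{MNPQ}R^{MNPQ}={}&(3X-K)^2+2X^2-12nz^2+n(n-1)(\kappa^2+4d^2+\kappa_1^2)\\
&+n^2\kappa_2^2+2n\kappa_2\kappa_3+n^2\kappa_3^2+2n(\operatorname{tr}\Upsilon^2+\operatorname{tr}\tau^2).
\end{aligned}
$$

With $\mathcal N=n(n\kappa-y-S)$, these combine into $R=2(X-K+\mathcal N)$ and

$$
\frac{\mathcal G}8=(X-K)\mathcal N-2nXY+\frac{n(n-1)}2\Big[(n^2-n+2)\kappa^2-2n\kappa y-2(n-2)\kappa S+3y^2-S^2+2yS-4(2n-1)QS\Big]. \tag{3.6}
$$

The hyperbolic factor has $R_H=-m(m-1)/L^2$ and $\mathcal G_H=m(m-1)(m-2)(m-3)/L^4$. The Gauss-Bonnet invariant of the product is $\mathcal G+2RR_H+\mathcal G_H$. One half of the full Lagrangian is thus

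$$
W=\gamma\,(X-K+\mathcal N)+\frac{\mathcal G}8+\frac{R_H}2+\frac{\mathcal G_H}8-\Lambda,\qquad \gamma\equiv1+\frac{R_H}2 . \tag{3.7}
$$

The volume element is proportional to $\sqrt{XQ}\,K^{-2}\Delta^{-(n+1)/2}L^m$, where $\Delta=(AB)^{-2}=\kappa^2-4QS$.

Regard $W$ as a function of $K,X,Y,Q,\kappa,S,L$, and put $U=\gamma+\mathcal N$. For $w\neq0$ the field equations are

$$
2W=-KU,\qquad W=-2X(U-2nY),\qquad \partial_YW=0, \tag{3.8}
$$

$$
\partial_\kappa W=\frac{(n+1)\kappa}\Delta W,\qquad \partial_QW=-\frac{\kappa^2+4nQS}{2Q\Delta}W,\qquad \partial_SW=-\frac{2(n+1)Q}\Delta W, \tag{3.9}
$$

$$
\tfrac12R_H(1+X-K+\mathcal N)+\tfrac14\mathcal G_H=\tfrac m2W . \tag{3.10}
$$

The last equation in (3.9) is absent when $A=B$. The density is even in $d$, so it is automatically stationary in $d$ at $d=0$.

### 3.3 Vacua in $D\geq8$ dimensions

Take $n=1$ and $A=B$, so that $S=0$ and $\mathcal N=\kappa-y$. The condition $\partial_YW=0$ gives $K=3X+\gamma$. Equations (3.9) then read $W=-\kappa X=-4XQ$, and the first two equations of (3.8) give $U=2y$ and $K=4XQ/y$.

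We now have two expressions for $\gamma$:

$$
\gamma=U-\mathcal N=3y-4Q,\qquad \gamma=K-3X=-\frac Xy\,(3y-4Q).
$$

Since $X$ and $y$ are positive, these force $\gamma=0$. Hence

$$
K=3X,\qquad \kappa=3y,\qquad Q=\tfrac34y,\qquad Y=\tfrac14y,\qquad U=2y,\qquad W=-3Xy . \tag{3.11}
$$

The condition $\gamma=0$ fixes the radius $L$ and places no restriction on the couplings. It gives $R_H=-2$ and $\mathcal G_H=4\delta_m$, with $\delta_m=\frac{(m-2)(m-3)}{m(m-1)}$. Equation (3.10) and the definition (3.7) become

$$
2X-2y+\tfrac32mXy=1-\delta_m,\qquad \Lambda=-1+\tfrac12\delta_m-\tfrac32Xy .
$$

Restoring $\alpha$, we arrive at the solution

$$
\boxed{\;ds^2=a^2\big[-(v^0)^2+(v^1)^2\big]+\tfrac13(2a\theta+A\eta)^2+A^2\big[d\vartheta^2+\sin^2\!\vartheta\,d\psi_2^2+\eta^2\big]+L^2ds^2(\mathbb H_m)\;} \tag{3.12}
$$

where $\eta=d\psi_1+\cos\vartheta\,d\psi_2$ is the Hopf form of $S^3$, and

$$
L^2=2m(m-1)\alpha,\qquad \frac\alpha{a^2}-\frac\alpha{A^2}+\frac{m\alpha^2}{a^2A^2}=\frac{3(2m-3)}{4m(m-1)},\qquad \alpha\Lambda=(\alpha\Lambda)_m-\frac{2\alpha^2}{3a^2A^2}. \tag{3.13}
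$$

These relations prescribe the product and the difference of $\alpha/a^2$ and $\alpha/A^2$. They have exactly one positive solution for each $\alpha\Lambda<(\alpha\Lambda)_m$. In $D=8$, for example, the vacuum exists for all $\alpha\Lambda<-1/4$.

At each point of $\Sigma$ the three-dimensional metric is (2.2) with $b^2/a^2=4/3$, that is, with $\nu^2=3/2$. The stretching is therefore fixed by the field equations.

As $\alpha\Lambda\to(\alpha\Lambda)_m$, the radius $A$ diverges and $L^2/\ell^2\to(2m-3)/3$. The geometry tends locally to the critical solution WAdS$_3\times\mathbb H_m$ of [8], with $\nu^2=3/2$, times $\mathbb R^3$. That critical point is thus the endpoint of a branch of non-critical vacua.

Dropping $\mathbb H_m$, the computation (3.11) also solves six-dimensional pure Gauss-Bonnet gravity, which has no Einstein term, provided $\Lambda=-2\alpha/(3a^2A^2)$.

The solution (3.12) has $b_\perp=a$. The base of a Kaluza-Klein reduction on $S^3$ is therefore locally AdS$_3$, although the six-dimensional factor has no AdS$_3$ symmetry. Indeed, its Ricci tensor has eigenvalue $-X$ on the directions $\mu=0,1$ and on no others, which excludes null rotations. In section 4.1 we give a solution whose base is stretched as well.

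### 3.4 On-shell action and symplectic potential

The arguments of sections 3.4–3.6 apply to any solution (2.9) of any theory (3.1). Integrating the Lagrangian $D$-form over $\Sigma$ gives $\lambda\,v^0\wedge v^1\wedge\theta$, with $\lambda$ a constant. We define

$$
c=-48\pi\lambda , \tag{3.14}
$$

and will show that this is the central charge.

For the ansatz (3.3), the first equation of (3.8) gives $R-2\Lambda+\alpha\mathcal G=-U/a^2$ for the full metric. Hence

$$
c=\frac{3Ub}G\operatorname{Vol}(\Sigma). \tag{3.15}
$$

For (3.12) we have $U=8\alpha/(3A^2)$, $b=2a/\sqrt3$ and $\operatorname{Vol}(S^3)=16\pi^2A^3$, so

$$
c=\frac{256\pi^2}{\sqrt3}\,\frac{\alpha\,aA}G\operatorname{Vol}(\mathbb H_m/\Gamma)>0 . \tag{3.16}
$$

The ratio $c/\operatorname{Vol}(\Sigma)$ tends to zero at the critical point.

We use the covariant phase space method [15] in its frame version [16]. On shell, the Lagrangian form varies as

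$$
\delta\mathbf L=d(\delta\omega^{MN}\wedge\Pi_{MN}),\qquad \Pi_{MN}=\frac{\partial\mathbf L}{\partial R^{MN}},
$$

because the Bianchi identity makes $\Pi_{MN}$ covariantly closed.

Use the frame adapted to (2.9), and vary the three-dimensional forms subject to (2.1). The connection is linear in $v^0,v^1,\theta,\varpi$ and forms on $\Sigma$, with coefficients that depend only on $\Sigma$. The form $\varpi$ occurs only in $\omega^{01}$, and does not occur in $\Pi_{MN}$. After integration over $\Sigma$, invariance under constant boosts restricts the symplectic potential to

$$
\Theta=c_1\,\delta\varpi\wedge\theta+c_2\,\delta\theta\wedge\theta+c_3(\delta v^0\wedge v^0-\delta v^1\wedge v^1)+c_4\,\delta(v^0\wedge v^1), \tag{3.17}
$$

with constant coefficients and $c_1\theta=2\int_\Sigma\Pi_{01}$. Using (2.1),

$$
d\Theta=-(c_1+c_2)\,\delta(v^0\wedge v^1)\wedge\theta+c_2\,\delta\theta\wedge v^0\wedge v^1+(c_1+2c_3)\,\delta\varpi\wedge v^0\wedge v^1 .
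$$

This must equal $\lambda\,\delta(v^0\wedge v^1\wedge\theta)$ for every variation that preserves (2.1). Local boosts give $c_1+2c_3=0$. Shifts of $\theta$ by exact forms give $c_2=\lambda$. Diffeomorphisms that change $v^0\wedge v^1$ then give $c_1+c_2=-\lambda$. Therefore

$$
c_1=-2\lambda,\qquad c_2=c_3=\lambda . \tag{3.18}
$$

Up to a total variation, (3.17) is the potential of the $SL(2,\mathbb R)\times U(1)$ Chern-Simons theory studied in [17], with abelian connection $\mathcal B=\theta-\varpi$.

### 3.5 Conserved charges and central extensions

The charge of a vector $\xi$ is defined by $\delta H_\xi=\oint(\delta\mathbf Q_\xi-\iota_\xi\Theta)$, where $\mathbf Q_\xi=\int_\Sigma(\iota_\xi\omega^{MN})\Pi_{MN}$. A term $\delta\beta_1\wedge\beta_2$ in $\Theta$ contributes $(\iota_\xi\beta_1)\delta\beta_2+(\iota_\xi\beta_2)\delta\beta_1$ to the integrand. The coefficient $c_4$ drops out, leaving

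$$
\delta H_\xi=2\lambda\oint\big[(\iota_\xi\mathcal B)\,\delta\mathcal B-(\iota_\xi\varpi)\,\delta\varpi+(\iota_\xi v^0)\,\delta v^0-(\iota_\xi v^1)\,\delta v^1\big]. \tag{3.19}
$$

We integrate over a circle of constant $t$ and $\rho$, and let $\rho\to\infty$. The last term in (2.7) and the compensating boost contribute only $O(1/\rho)$.

The result does not depend on our use of frames. The metric charges of [15, 18] differ from (3.19) by corner terms that are algebraic and bilinear in two variations of the frame (see [5, 16]). In (2.4) such variations have frame components $O(1/\rho)$, while the frame forms are $O(\rho)$ along the circle. The corner terms are thus $O(1/\rho)$.

Inserting (2.4) and (2.7) into (3.19), we find finite and integrable charges:

$$
H[\epsilon,\sigma]=\frac c{24\pi}\oint d\varphi\,\Big[\epsilon\big(2\mathcal L-\tfrac12\mathcal P^2\big)+\sigma\mathcal P\Big]. \tag{3.20}
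$$

Let $L_j=H[e^{ij\varphi},0]$ and $P_j=H[0,e^{ij\varphi}]$. The bracket $\{H_1,H_2\}=\delta_2H_1$, evaluated with (2.8), gives

$$
\begin{aligned}
&i\{L_j,L_l\}=(j-l)L_{j+l}+\frac c{12}\,j^3\delta_{j+l,0},\qquad i\{L_j,P_l\}=-l\,P_{j+l},\\
&i\{P_j,P_l\}=\frac k2\,j\,\delta_{j+l,0},\qquad k=-\frac c6 .
\end{aligned} \tag{3.21}
$$

The level is negative, as in other holographic WCFTs, and its magnitude depends on the normalization of $t$. The same ratio $k/c$ was recently obtained for a set of boundary conditions in three-dimensional Einstein gravity [19].

For the black holes, the mass and angular momentum are

$$
M=P_0=\frac c{24}(r_++r_-),\qquad J=-L_0=\frac c{24}\,r_+r_- . \tag{3.22}
$$

### 3.6 Wald entropy and warped Cardy formula

The Wald entropy is $4\pi$ times the integral of $\Pi_{01}$ over a section of the horizon. By (3.18),

$$
\mathcal S_W=2\pi c_1\oint\theta=\frac{\pi c}6\,r_+ . \tag{3.23}
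$$

Together with (2.6) and (3.22), this satisfies $\delta M=T_H\delta\mathcal S_W+\Omega_H\delta J$.

There is an independent check for (3.3). The Jacobson-Myers formula [20] gives the entropy as $\frac1{4G}\int(1+2\alpha\hat R)$, where $\hat R$ is the intrinsic scalar curvature of the horizon section. Here $1+2\alpha\hat R=U$ and the area is $2\pi r_+b\operatorname{Vol}(\Sigma)$, in agreement with (3.15) and (3.23).

The warped Cardy formula [4] reads

$$
\mathcal S_{\rm WCFT}=-\frac{4\pi i}k\,P_0P_0^{\rm vac}+2\pi\sqrt{\frac c6\Big(L_0-\frac{P_0^2}k\Big)} . \tag{3.24}
$$

As usual in this correspondence, the vacuum is the complex member of the family (2.5) in which the $\varphi$ circle shrinks smoothly. This requires $r_+=0$ and $\mathcal L=-1/4$, so $\mathcal P=\pm i$. We take the root $P_0^{\rm vac}=-ic/12$, for which the first term of (3.24) is positive.

From (3.20), $P_0=c\mathcal P/12$ and $L_0-P_0^2/k=c\mathcal L/6$. Therefore

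$$
\mathcal S_{\rm WCFT}=\frac{\pi c}6\big(\mathcal P+2\sqrt{\mathcal L}\big)=\mathcal S_W . \tag{3.25}
$$

## 4 Other compactifications

### 4.1 A twist without isometry in $D=10$ dimensions

When $A\neq B$, the vector dual to $\eta$ is not a Killing vector of $\Sigma$. We show that such a solution exists for $n=m=2$.

Write $V=\gamma+X-K$. For $n=2$, equations (3.6) and (3.7) give

$$
\begin{aligned}
&\partial_YW=-2V-4X-4\kappa+6y+2S,&&\partial_QW=\partial_YW+4X-12S,\\
&\partial_\kappa W=4V+8\kappa-4y,&&\partial_SW=-2V-2S+2y-12Q .
\end{aligned}
$$

For the moment treat $\gamma$ and the value of $W$ as unknowns, since they can be adjusted through $L$ and $\Lambda$. Equations (3.8) and (3.9) are invariant when $K,X,Y,Q,S,\kappa,\gamma$ are multiplied by $Z>0$ and $W$ by $Z^2$. We use this to set $Q=1$, and look for a solution with $W=-4\Delta$.

The equation $\partial_YW=0$ gives $V=-2X-2\kappa+3y+S$. Equations (3.9) then give

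$$
S=5\kappa-18,\qquad X=\tfrac12\kappa^2+7S,\qquad y=X-\tfrac32\kappa-\tfrac12S,\qquad \Delta=\kappa^2-4S . \tag{4.1}
$$

The first two equations of (3.8) give

$$
U=4(y-1)+\frac{2\Delta}X,\qquad K=\frac{8\Delta}U , \tag{4.2}
$$

and $\gamma=U-\mathcal N$. The only condition left is that the two expressions for $V$ agree:

$$
F(\kappa)\equiv U-K+3X-2\kappa-y+S=0 . \tag{4.3}
$$

Table 1 shows that $F$ changes sign between $\kappa=3.61$ and $\kappa=3.62$.

| $\kappa$ | $S$ | $X$ | $y$ | $\Delta$ | $U$ | $K$ | $F$ |
|---|---|---|---|---|---|---|---|
| 3.61 | 0.05 | 6.86605 | 1.42605 | 12.8321 | 5.442 | 18.864 | $-1.42$ |
| 3.62 | 0.10 | 7.2522 | 1.7722 | 12.7044 | 6.592 | 15.417 | $4.02$ |

*Table 1. Values of (4.1)–(4.3). The first five columns are exact and the last three are rounded.*

On this interval $S,X,y,\Delta$ are monotonic, so they lie between the tabulated values. It follows that

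$$
5.2<U<6.9,\qquad 14.7<K<19.8,\qquad -6.4<\gamma<-3.7,\qquad \beta\equiv X-K+\mathcal N<4.1 . \tag{4.4}
$$

Thus $F$ is continuous and has a root in the interval. At the root $K,X,Y,S,\kappa,\Delta$ are all positive, so the metric is real and non-degenerate, with $A\neq B$ and $w\neq0$.

Now rescale by $Z$. The definition of $\gamma$ gives $L^{-2}=1-\gamma Z>0$, and (3.10) becomes

$$
(1-\gamma Z)(1+\beta Z)=4\Delta Z^2 . \tag{4.5}
$$

The left side is larger at $Z=0$. The right side is larger for large $Z$, because $-\gamma\beta<27<4\Delta$. Hence there is a positive root. Choosing $\Lambda$ so that $W=-4\Delta Z^2$ completes the solution.

Its central charge (3.15) is positive, since $U>0$. By (4.4), the ratio $b^2/a^2=4X/K$ lies between $1.3$ and $2$, so $\nu>1$. Moreover,

$$
\frac{b_\perp^2}{a^2}=\frac{4XQ}{Ky}=\frac{1+2XY/\Delta}{1+Y}>1,
$$

because $2X>\Delta$. Both the three-dimensional sections and the Kaluza-Klein base are stretched. The results of sections 3.4–3.6 apply without change.

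### 4.2 Untwisted products in arbitrary Lovelock gravity

Consider any theory (3.1) and a metric

$$
ds^2=f^2\,\bar g_{ab}dx^adx^b+ds^2_\Sigma , \tag{4.6}
$$

where $f$ is a positive function on a compact manifold $\Sigma$ without boundary. Suppose that (4.6) is a solution for some locally WAdS$_3$ metric $\bar g$ with $\nu\neq1$. We prove three statements.

- **(i)** Every three-metric with $\bar R=-6/\ell^2$ also gives a solution.
- **(ii)** The on-shell action and the Wald entropy vanish.
- **(iii)** Let $h_{MN}$ be any solution of the linearized $D$-dimensional equations, and $\xi$ any vector field on the three-dimensional factor. Then the Barnich-Brandt charge [18] of $\xi$ vanishes on $h$.

No fall-off is assumed for $h$ or $\xi$.

**Field equations.** Let $\mathcal E^M_N$ be the Lovelock tensor, and define

$$
H^{MPQ}_{NRS}=\frac{\partial\mathcal E^M_N}{\partial R^{RS}{}_{PQ}} .
$$

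This tensor is totally antisymmetric in each triple of indices and symmetric under their exchange. It is divergence-free by the Bianchi identity.

With $i,j,\dots$ now denoting indices on $\Sigma$, the curvature of (4.6) consists of that of $\Sigma$ and

$$
R^{ab}{}_{cd}=f^{-2}\big(\bar R^{ab}{}_{cd}-|\nabla f|^2\delta^{ab}_{cd}\big),\qquad R^{ai}{}_{bj}=-f^{-1}\delta^a_b\nabla^i\nabla_jf .
$$

An antisymmetrization can hold at most three of the indices $a,b,\dots$. Hence $\mathcal E$ is at most linear in the curvature of $\bar g$, and

$$
H^{acd}_{bef}=T\,\delta^{acd}_{bef},\qquad H^{aci}_{bej}=T^i_j\,\delta^{ac}_{be},
$$

where $T$ and $T^i_j$ are defined on $\Sigma$ and do not depend on $\bar g$. Components with unequal numbers of upper and lower three-dimensional indices vanish. It follows that

$$
\mathcal E^a_b=T_0\,\delta^a_b-4f^{-2}T\,\bar G^a_b,\qquad \mathcal E^a_i=0,\qquad \mathcal E^i_j=(T_0)^i_j+2f^{-2}T^i_j\,\bar R , \tag{4.7}
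$$

where $T_0$ and $(T_0)^i_j$ are also independent of $\bar g$. For $\nu\neq1$ the tensor $\bar G^a_b$ is not proportional to $\delta^a_b$, so $T=T_0=0$. The remaining equations involve $\bar g$ only through $\bar R$. This proves (i).

**Action and entropy.** By the same counting, the Lagrangian integrated over $\Sigma$ is $\sqrt{-\bar g}\,(\lambda_0+\lambda_1\bar R)$ with constant coefficients. It is stationary under variations of $\bar g$, so $\lambda_1\bar G_{ab}=\frac12\lambda_0\bar g_{ab}$. This forces $\lambda_0=\lambda_1=0$. Hence $\lambda=0$, and (3.23) gives (ii).

**Symplectic current.** The linearized equations have the form

$$
\delta\mathcal E^M_N[h]=-2H^{MPQ}_{NRS}\nabla_P\nabla^Rh^S_Q+(\text{terms without derivatives of }h).
$$

On shell this operator is self-adjoint. Its derivative part is self-adjoint by itself, because of the properties of $H$. So for any two perturbations,

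$$
h_1\cdot\delta\mathcal E[h_2]-h_2\cdot\delta\mathcal E[h_1]=-2\nabla_Pj^P,\qquad j^P=H^{MPQ}_{NRS}\big(h_1{}^N_M\nabla^Rh_2{}^S_Q-h_2{}^N_M\nabla^Rh_1{}^S_Q\big). \tag{4.8}
$$

Up to normalization, $j^P$ is the invariant presymplectic current. When $h_1=\mathcal L_\xi g$ and $h_2$ solves the linearized equations, it is the divergence of the Barnich-Brandt charge density [21].

Let $h_2=h$ be a linearized solution, and let $h_1=f^2\bar h_{ab}$ be an arbitrary variation of $\bar g$. Define the three-dimensional scalar

$$
\Phi=\int_\Sigma f\,T^i_j\,h^j_i .
$$

Since $T=0$, the only terms of $j^c$ with a three-dimensional derivative are those containing $T^i_j$. Therefore

$$
\mathcal J^c\equiv\int_\Sigma f^3j^c=\delta^{ac}_{be}\big(\bar h^b_a\bar\nabla^e\Phi-\Phi\bar\nabla^e\bar h^b_a\big)+\mathcal Z^{cab}\bar h_{ab}, \tag{4.9}
$$

where $\mathcal Z^{cab}=\mathcal Z^{cba}$ depends on $h$ but not on $\bar h$.

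By (4.7), the only non-zero components of $\delta\mathcal E[h_1]$ are $2f^{-2}T^i_j\,\delta\bar R$. Integrating (4.8) over $\Sigma$ then gives $\bar\nabla_c\mathcal J^c=\Phi\,\delta\bar R$. We substitute (4.9) and

$$
\delta\bar R=-\delta^{ac}_{be}\bar\nabla_c\bar\nabla^e\bar h^b_a-\bar R^{ab}\bar h_{ab}
$$

to obtain

$$
\bar h^{ab}\big(\bar g_{ab}\bar\Box\Phi-\bar\nabla_a\bar\nabla_b\Phi+\bar R_{ab}\Phi\big)+\bar\nabla_c\big(\mathcal Z^{cab}\bar h_{ab}\big)=0 .
$$

At any point, $\bar h$ and its first derivatives are arbitrary. Hence $\mathcal Z=0$ and the first bracket vanishes. Eliminating $\bar\Box\Phi$ by taking the trace gives

$$
\bar\nabla_a\bar\nabla_b\Phi=\bar G_{ab}\Phi . \tag{4.10}
$$

This is the static equation familiar from the deformation theory of scalar curvature [22].

Now apply $\epsilon^{cad}u_du^b\bar\nabla_c$ to (4.10). The left side becomes a combination of the components $\bar R_{012e}$ in the orthonormal frame $(av^0,av^1,b\theta)$, and these vanish. By (2.3), the right side is $\pm6\nu(1-\nu^2)\Phi/\ell^3$. Hence $\Phi=0$, and

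$$
\mathcal J^c=0 . \tag{4.11}
$$

Every deformation of $\bar g$ is thus symplectically orthogonal to every linearized solution.

Finally take $\bar h=\mathcal L_\xi\bar g$. By (4.11), the charge density integrated over $\Sigma$ is a closed one-form for every $\xi$. To evaluate it on a circle, cut $\xi$ off outside a thin neighborhood of that circle. This leaves the integral unchanged, because the density is local in $\xi$. The circle can then be moved to a region where $\xi=0$, so the integral vanishes. This proves (iii).

In particular, no choice of boundary conditions can give these charges a non-zero central extension.

## 5 Conclusions

The triviality found in [8] is a consequence of the product structure. Every direct or warped product of WAdS$_3$ with a compact space is degenerate and has vanishing three-dimensional charges, whatever the Lovelock couplings.

Twisting the fiber over the internal space removes this obstruction. The metrics (3.12) solve EGB gravity in every $D\geq8$ on an open set of couplings bounded by a critical point. They have positive central charge, and the entropy of their black holes agrees with the warped Cardy formula. Pure gravity with second-order equations can therefore support a non-trivial warped conformal algebra.

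Some questions remain open. We have not studied the stability of the twisted vacua, and the algebra (3.21) was derived on the phase space (2.4), which contains no propagating modes. The solution of section 4.1 was established at a particular value of $\alpha\Lambda$, and we have not determined the range over which it persists. We also do not know whether EGB gravity with an Einstein term has non-trivial WAdS$_3$ vacua in $D=5,6,7$. By section 4.2, any such vacuum of the form (2.9) needs either a twist or a ratio $b/a$ that varies over $\Sigma$.
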